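# A short proof of a sum–product estimate beyond 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konyagin and Shkredov proved that $\max\{|A+A|,|AA|\}\gtrsim|A|^{4/3+5/9813}$ for finite $A\subset\mathbb R$, and likewise with $A/A$ in place of $AA$. We give a short proof of both statements, with the larger exponent $4/3+1/996$. The only external input is the Szemerédi–Trotter theorem.

## 1. Introduction

We write $U\ll V$ or $V\gg U$ if $U\le CV$ for an absolute constant $C$. The symbol $\gtrsim$ also allows the loss of a fixed power of $\log|A|$. Logarithms are to base 2.

For a finite set $A$ of positive reals, the multiplicative energy $E^\times(A)$ is the number of $(a,b,c,d)\in A^4$ with $b/a=d/c$, or equivalently $ad=bc$. By Cauchy–Schwarz,

$$E^\times(A)\ge \frac{|A|^4}{\min\{|AA|,|A/A|\}}.\tag{1}$$

### Previous results

The sum–product problem is due to Erdős and Szemerédi [5]. Solymosi [12] proved that $E^\times(A)\ll|A+A|^2\log|A|$. This gives
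$$\max\{|A+A|,|AA|\}\ge |A|^{4/3+c-o(1)}$$
with $c=0$. Positive values of $c$ were obtained as follows.

| Authors | $c$ |
|---|---|
| Konyagin–Shkredov [6] | $1/20598$ |
| Konyagin–Shkredov [7] | $5/9813$ |
| Rudnev–Shkredov–Stevens [8] | $1/1509$ |
| Shakan [10] | $5/5277$ |
| Rudnev–Stevens [9] | $2/1167$ |
| Bloom [1] | $2/951$ |
| Cushman [3] | $10/4407$ |
| Zhang–Wang–Zeng [14] | $1/303$ |

In the other direction, Bloom, Sawin, Schildkraut and Zhelezov [2] showed that the exponent $2-o(1)$ fails over $\mathbb R$.

These lower bounds all follow the strategy of Konyagin and Shkredov. The most streamlined self-contained account I know is [9]. The strategy has four stages.

1. Run Solymosi's argument on blocks of consecutive slopes, to show that the fibres $A\cap\lambda^{-1}A$ have additive structure.
2. Apply a "few sums, many products" theorem of Elekes–Ruzsa type [4] to the fibres.
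3. Use the Katz–Koester inclusion in the product set, and extract a subset of $A$ with small third additive energies.
4. Prove that such a subset has a larger sumset than Hölder's inequality alone gives. This uses Shkredov's eigenvalue method [11], or a higher-energy argument with regularisation as in [3, 9].

### What is new

We keep stage 1 and remove stages 2–4. In their place we use a short Cauchy–Schwarz inequality that treats all the fibres together (Lemma 4), and a direct count of points on two families of lines (Lemma 6). The product set enters only through (1), so one argument covers both $AA$ and $A/A$.

**Theorem 1.** *Every finite set $A$ of at least two positive reals satisfies*
$$E^\times(A)\ll |A+A|^{51/32}\,|A|^{69/128}\log|A|.$$

**Corollary 2.** *Every finite $A\subset\mathbb R$ with $|A|\ge2$ satisfies*
$$\max\{|A+A|,|AA|\}\gg \frac{|A|^{4/3+1/996}}{\log|A|}.$$
*The same holds with $A/A=\{a/b:a,b\in A,\ b\neq0\}$ in place of $AA$.*

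Since $1/996>5/9813$, this contains the main theorem of [7] (Theorem 3 there) in full. The exponent is not a record; the contribution is the simpler proof. Theorem 1 also improves Solymosi's energy inequality itself by a power when $|A+A|$ is near $|A|^{4/3}$, which to my knowledge is new.

## 2. Notation

For finite $B,C\subset\mathbb R$, let $\delta_{B,C}(t)$ be the number of $(b,c)\in B\times C$ with $b-c=t$, and put $\delta_B=\delta_{B,B}$. The additive energy is
$$E^+(B,C)=\sum_t\delta_{B,C}(t)^2=\sum_t\delta_B(t)\delta_C(t),\qquad E^+(B)=E^+(B,B).$$
A nonzero dilation of $B$ does not change $E^+(B)$. By Cauchy–Schwarz,

$$E^+(B,C)^2\le E^+(B)E^+(C),\qquad |B|^4\le E^+(B)\,|B+B|.\tag{2}$$

Fix a set $A$ of $n\ge2$ positive reals and put $S=|A+A|$. For a *slope* $\lambda\in A/A$, define the *fibre*
$$A_\lambda=\{a\in A:\lambda a\in A\}.$$
Then $\sum_\lambda|A_\lambda|=n^2$. For $\Lambda\subset A/A$, put
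$$M(\Lambda)=\sum_{\lambda\in\Lambda}|A_\lambda|^2,\qquad \Phi(\Lambda)=\sum_{\lambda\in\Lambda}\frac{E^+(A_\lambda)}{|A_\lambda|}.$$
Thus $M(A/A)=E^\times(A)\le n^3$. Finally, put
$$f(t)=\sum_{\lambda\in A/A}\delta_{A_\lambda}(t),\qquad \|f\|^2=\sum_t f(t)^2.$$

We bound $M$ in terms of $\Phi$, then $\Phi$ in terms of $\|f\|$, and then $\|f\|$ by the Szemerédi–Trotter theorem.

## 3. Blocks of slopes

This section is Konyagin and Shkredov's refinement [6] of Solymosi's argument [12]. The one change is that we take a union over one of the slopes before applying Cauchy–Schwarz, which improves the exponents.

**Lemma 3.** *For every $\Lambda\subset A/A$,*
$$M(\Lambda)^4\ll S^6(\log n)^3\,\Phi(\Lambda).$$

*Proof.* Split $\Lambda$ into $O(\log n)$ classes according to the dyadic size of $|A_\lambda|$. By Hölder's inequality, it suffices to prove $M^4\ll S^6\Phi$ for each class. So suppose that $\Lambda$ consists of $m\ge1$ slopes, all with $\tau\le|A_\lambda|<2\tau$.

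Write the average of $E^+(A_\lambda)$ over $\Lambda$ as $\tau^3/K^3$, where $K>0$. Then $M(\Lambda)\le4m\tau^2$ and $\Phi(\Lambda)\ge m\tau^2/(2K^3)$. It therefore suffices to show that

$$Km\tau^2\ll S^2.\tag{3}$$

Put $N=2+\lfloor K/4\rfloor$. By (2), each $E^+(A_\lambda)$ is at least $\tau^4/S$, so $K^3\le S/\tau$. As $S\ge\tau$, both $K$ and $N$ are $O(S/\tau)$. This proves (3) if $m<2N$, so assume $m\ge2N$.

At least $m/2$ of the slopes satisfy $E^+(A_\lambda)\le2\tau^3/K^3$. List these in increasing order and cut the list into blocks of $N$ consecutive slopes, discarding any remainder. There are at least $m/(4N)$ blocks.

Each unordered pair $\lambda\ne\mu$ in one block defines a *grid*
$$G_{\lambda,\mu}=\{(a+b,\ \lambda a+\mu b):a\in A_\lambda,\ b\in A_\mu\}\subset(A+A)\times(A+A).$$
It has $|A_\lambda||A_\mu|\ge\tau^2$ points. For each of its points $(x,y)$, the ratio $y/x$ lies between $\lambda$ and $\mu$. Hence grids from different blocks are disjoint.

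Suppose that the point $(x,y)=(a+b,\lambda a+\mu b)$ of $G_{\lambda,\mu}$ also lies in $G_{\nu,\rho}$ for another pair in the same block. We may assume $\nu\notin\{\lambda,\mu\}$. Computing $y-\nu x$ in both grids gives
$$(\lambda-\nu)a+(\mu-\nu)b\ \in\ Z_\nu:=\bigcup_{\rho\text{ in the block}}(\rho-\nu)A_\rho .$$
Here $|Z_\nu|\le2N\tau$. For fixed $\nu$, put $B=(\lambda-\nu)A_\lambda$ and $C=(\nu-\mu)A_\mu$. By Cauchy–Schwarz and (2), the number of pairs $(a,b)$ satisfying this condition is
$$\sum_{z\in Z_\nu}\delta_{B,C}(z)\le\big(2N\tau\,E^+(B,C)\big)^{1/2}\le2\tau^2\Big(\frac N{K^3}\Big)^{1/2}.$$

There are $N-2$ choices of $\nu$, and $N(N-2)^2\le3(N-2)^3\le3K^3/64$. So at most $2\tau^2\sqrt{3/64}<\tau^2/2$ points of $G_{\lambda,\mu}$ lie in another grid. Counting the remaining points of all the grids, we get
$$S^2\ge\frac m{4N}\binom N2\frac{\tau^2}2\ge\frac{Km\tau^2}{64}.$$
This is (3). ∎

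## 4. Combining the fibres

The next lemma is the main new step. All the fibres lie in the same $n$-element set, so large fibres must overlap. If they are additively structured, the overlaps force them to share popular differences. The motivation is Ruzsa's triangle inequality, which shows that two sets with small doubling and a large intersection have a small difference set.

**Lemma 4.** $\ \Phi(A/A)^2\le n\|f\|^2$.

*Proof.* We have $E^+(A_\lambda)=\sum_{a,x\in A_\lambda}\delta_{A_\lambda}(x-a)$. So for each $\lambda$ we can choose $a_\lambda\in A_\lambda$ with
$$\sum_{x\in A_\lambda}\delta_{A_\lambda}(x-a_\lambda)\ge \frac{E^+(A_\lambda)}{|A_\lambda|}.$$
Put $g(x)=\sum_\lambda\delta_{A_\lambda}(x-a_\lambda)$. Since $A_\lambda\subset A$,
$$\Phi(A/A)\le\sum_{x\in A}g(x)\le n^{1/2}\|g\|.$$

For finite sets $B,C$ and real $h$, count the solutions of $c-c'=b-b'+h$ in two ways and apply Cauchy–Schwarz:
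$$\sum_t\delta_B(t)\delta_C(t+h)=\sum_u\delta_{B,C}(u)\delta_{B,C}(u+h)\le E^+(B,C)=\sum_t\delta_B(t)\delta_C(t).$$
Take $B=A_\lambda$, $C=A_\mu$ and $h=a_\lambda-a_\mu$, and sum over all $\lambda,\mu$. The result is $\|g\|^2\le\|f\|^2$. ∎

## 5. Counting points on lines

The Szemerédi–Trotter theorem [13] states that, for finite $P\subset\mathbb R^2$ and $k\ge2$, the number of lines containing at least $k$ points of $P$ is $O(|P|^2/k^3+|P|/k)$. We use the following standard consequence.

**Lemma 5.** *Let $X$ be a set of $n$ reals. Give finitely many distinct lines $\ell$ weights $w(\ell)$ with $0\le w(\ell)\le|\ell\cap(X\times X)|$, and suppose the total weight $W$ is at most $n^4$. Then*
$$\sum_\ell w(\ell)^2\ll n^2W^{1/2}.$$

*Proof.* No line contains more than $n$ points of $X\times X$. So for every real $k\ge1$, the number of lines containing more than $k$ of these points is $O(n^4/k^3)$. Assume $W>0$ and take $k=n^2/W^{1/2}\ge1$. Separating the weights at most $k$ and grouping the others dyadically gives
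$$\sum_\ell w(\ell)^2\ll kW+\sum_{j\ge0}(2^jk)^2\frac{n^4}{(2^jk)^3}\ll kW+\frac{n^4}k=2n^2W^{1/2}.\qquad ∎$$

**Lemma 6.** *Let $\Delta>0$ and $H=\{\lambda\in A/A:|A_\lambda|>\Delta\}$. Then*

$$\Phi(H)\ll \Delta^{-1}n^2M(H)^{1/2},\tag{4}$$

$$\|f\|^2\ll\Delta n^{7/2}+n^3M(H)^{1/2}.\tag{5}$$

*Proof.* The lines $y=\lambda(x+t)$ are distinct for distinct pairs $(\lambda,t)$. Each $x\in A$ with $x+t\in A_\lambda$ gives a point of $A\times A$ on this line. So the line contains at least $\delta_{A_\lambda,A}(t)\ge\delta_{A_\lambda}(t)$ points of $A\times A$.

Apply Lemma 5 to these lines twice. First use the weights $\delta_{A_\lambda}(t)$ for $\lambda\in H$, whose total is $M(H)$. Then use the weights $\delta_{A_\lambda,A}(t)$ for all $\lambda$, whose total is $n^3$. We obtain

$$\sum_{\lambda\in H}E^+(A_\lambda)\ll n^2M(H)^{1/2},\qquad\sum_{\lambda\in A/A}E^+(A_\lambda,A)\ll n^{7/2}.\tag{6}$$

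The first bound gives (4).

To prove (5), note that $f(t)$ counts the triples $(\lambda,a,b)$ with $a,b\in A_\lambda$ and $b-a=t$. Setting $c=\lambda a$ and $d=\lambda b$, we see that it counts the quadruples $(a,b,c,d)\in A^4$ with
$$b-a=t,\qquad b/a=d/c.$$
Write $f=f_1+f_2$, where $f_1$ counts the quadruples with $b/a\notin H$ and $f_2$ counts those with $b/a\in H$.

A pair $(a,b)$ extends to exactly $|A_{b/a}|$ quadruples, so $f_1\le\Delta\delta_A$. Also $f_1\le f$. By the second bound in (6),
$$\|f_1\|^2\le\Delta\sum_tf(t)\delta_A(t)=\Delta\sum_\lambda E^+(A_\lambda,A)\ll\Delta n^{7/2}.$$

For $d\in A$, let $w(t,d)$ be the number of quadruples counted by $f_2(t)$ whose last entry is $d$. Such a quadruple satisfies $1+t/a=d/c$. It is determined by the point $(1/a,1/c)$, which lies on the line
$$y=(1+tx)/d.$$
These lines are distinct for distinct pairs $(t,d)$, and $\sum_{t,d}w(t,d)=M(H)$. By Cauchy–Schwarz and Lemma 5 with $X=\{1/a:a\in A\}$,
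$$\|f_2\|^2=\sum_t\Big(\sum_{d\in A}w(t,d)\Big)^2\le n\sum_{t,d}w(t,d)^2\ll n^3M(H)^{1/2}.$$
Now (5) follows from $\|f\|^2\le2\|f_1\|^2+2\|f_2\|^2$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Put $s=S(\log n)^{1/2}$ and take $\Delta=s^{3/4}n^{-3/16}$ in Lemma 6, so that $s^6=\Delta^8n^{3/2}$. Lemma 3 with $\Lambda=H$, followed by (4), gives
$$M(H)^4\ll s^6\Delta^{-1}n^2M(H)^{1/2}=(\Delta^2n)^{7/2}M(H)^{1/2}.$$
Hence $M(H)\ll\Delta^2n$, and (5) becomes $\|f\|^2\ll\Delta n^{7/2}$.

Lemma 3 with $\Lambda=A/A$, followed by Lemma 4, now gives
$$E^\times(A)^8\ll s^{12}\,\Phi(A/A)^2\le s^{12}n\|f\|^2\ll s^{12}\Delta n^{9/2}=s^{51/4}n^{69/16}.$$
Taking eighth roots, we get $E^\times(A)\ll S^{51/32}n^{69/128}(\log n)^{51/64}$. ∎

**Proof of Corollary 2.** We may assume $|A|\ge5$. One of $A$ and $-A$ has at least $(|A|-1)/2$ positive elements. Passing to these elements does not increase $|A+A|$, $|AA|$ or $|A/A|$. So we may assume that $A$ consists of $n\ge2$ positive reals.

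Let $Y$ be either $\max\{|A+A|,|AA|\}$ or $\max\{|A+A|,|A/A|\}$. By (1) and Theorem 1,
$$n^4/Y\le E^\times(A)\ll Y^{51/32}n^{69/128}\log n.$$
Thus $Y^{83/32}\gg n^{443/128}/\log n$, and so $Y\gg n^{443/332}/\log n$. Finally,
$$\frac{443}{332}=\frac43+\frac1{996}.\qquad ∎$$

## References

1. T. F. Bloom, *Control and its applications in additive combinatorics*, arXiv:2501.09470.
2. T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, *The sum-product conjecture is false for real numbers*, arXiv:2605.28781.
3. A. Cushman, *A note on the sum-product problem and the convex sumset problem*, arXiv:2512.13849.
4. G. Elekes and I. Z. Ruzsa, *Few sums, many products*, Studia Sci. Math. Hungar. 40 (2003), 301–308.
5. P. Erdős and E. Szemerédi, *On sums and products of integers*, Studies in Pure Mathematics, Birkhäuser, 1983, 213–218.
6. S. V. Konyagin and I. D. Shkredov, *On sum sets of sets having small product set*, Proc. Steklov Inst. Math. 290 (2015); arXiv:1503.05771.
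7. S. V. Konyagin and I. D. Shkredov, *New results on sum–products in $\mathbb R$*, Proc. Steklov Inst. Math. 294 (2016).
8. M. Rudnev, I. D. Shkredov and S. Stevens, *On the energy variant of the sum-product conjecture*, Rev. Mat. Iberoam. 36 (2020).
9. M. Rudnev and S. Stevens, *An update on the sum-product problem*, Math. Proc. Cambridge Philos. Soc. 173 (2022); arXiv:2005.11145.
10. G. Shakan, *On higher energy decompositions and the sum–product phenomenon*, Math. Proc. Cambridge Philos. Soc. 167 (2019); arXiv:1803.04637.
11. I. D. Shkredov, *On sums of Szemerédi–Trotter sets*, arXiv:1410.5662.
12. J. Solymosi, *Bounding multiplicative energy by the sumset*, Adv. Math. 222 (2009), 402–408.
13. E. Szemerédi and W. T. Trotter, *Extremal problems in discrete geometry*, Combinatorica 3 (1983), 381–392.
14. K. Zhang, Y. Wang and Y. Zeng, *A refined sum–product estimate via higher energies*, arXiv:2609.25711.
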